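\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[left=2.5cm,right=2.5cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\vr}{\varepsilon}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cat}{cat}

\begin{document}

\title[Critical Choquard equations: a short proof]{Semiclassical states of critical Choquard equations:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give one short proof of the existence, concentration and multiplicity theorems of Alves, Gao, Squassina and Yang for
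$$
-\vr^2\Delta u+V(x)u=\frac{\vr^{\mu-3}}{6-\mu}\Big(\int_{\R^3}\frac{Q(y)G(u(y))}{|x-y|^\mu}\,dy\Big)Q(x)g(u)\quad\text{in }\R^3,
$$
where $G$ has upper critical growth and $g=G'$. Compactness comes from an elementary inequality along rays and from the convexity of the nonlocal term. The two potentials are treated together. Counterexamples show that two clauses of the original statements need a restriction: $\vr$ must be small, and exponential decay requires a condition on $g$ at zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

The Choquard equation
$$
-\Delta u+u=\big(|x|^{-\mu}*|u|^p\big)|u|^{p-2}u\quad\text{in }\R^3
$$
appears, for $\mu=1$ and $p=2$, in models of polarons, plasmas and self-gravitating matter. Lieb \cite{Lieb} proved that in this case the ground state exists and is unique up to symmetries. Moroz and Van Schaftingen \cite{MS1,MS2} treated the range $(6-\mu)/3<p<6-\mu$, as well as general subcritical nonlinearities; see the survey \cite{guide}. Here we consider the singularly perturbed problem at the upper endpoint,
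\begin{equation}\label{P}
-\vr^2\Delta u+V(x)u=\frac{\vr^{\mu-3}}{P}\Big(|x|^{-\mu}*\big(QG(u)\big)\Big)Q(x)g(u),\qquad u\in H^1(\R^3),
\end{equation}
where
$$
0<\mu<3,\qquad P=6-\mu,\qquad G(s)=s^P+F(s),\qquad F(s)=\int_0^sf,\qquad g=G'.
$$

For the local Schr\"odinger equation, the study of the limit $\vr\to0$ began with Floer and Weinstein \cite{FW}. Rabinowitz \cite{R} found ground states when the potential has a global well. Cingolani and Lazzo \cite{CL} counted solutions by the category of the bottom of the well, with the method of Benci and Cerami \cite{BC}. For subcritical Choquard equations we mention \cite{WW,MS3,CT}.

The critical problem \eqref{P} was studied by Alves, Gao, Squassina and Yang \cite{AGSY}, separately for $V\equiv1$ and for $Q\equiv1$. They use truncated potentials, a splitting of Palais--Smale sequences, and a comparison with the problem at infinity. Cassani and Zhang \cite{CZ} obtained ground states, and concentration in a local well of $V$, through the monotonicity trick and a splitting lemma for the derivative of the energy. Li and Ma \cite{LM} obtained ground states for constant coefficients by subcritical approximation. The last two papers do not need conditions $(f_2)$ and $(f_3)$ below, but their main theorems do not cover multiplicity or a variable $Q$. Our aim is to prove the results of \cite{AGSY} by a much shorter route.

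The exponent $P$ is dictated by the following inequality \cite[Theorem 4.3]{LL}. We write
$$
r=\frac6P,\qquad D(h,k)=\int_{\R^3}\int_{\R^3}\frac{h(x)k(y)}{|x-y|^\mu}\,dx\,dy.
$$

\begin{prop}[Hardy--Littlewood--Sobolev inequality]\label{HLS}
Let $0<\lambda<3$ and $1<s<t<\infty$, with $1/s-1/t=1-\lambda/3$. Then convolution with $|x|^{-\lambda}$ is bounded from $L^s(\R^3)$ to $L^t(\R^3)$. In particular, $D$ is a bounded bilinear form on $L^r(\R^3)$. The quotient $D(h,h)/|h|_r^2$ is maximal at $h=(1+|x|^2)^{-P/2}$.
\end{prop}

As in \cite{AGSY}, the continuous function $f:[0,\infty)\to\R$ satisfies:
\begin{itemize}
\item[$(f_1)$] $|f(s)|\le c_0(s^{q-1}+s^{p-1})$ and $F(s)\ge c_1s^\zeta$, where $c_0,c_1>0$, $P/3<q\le p<P$ and $P-1<\zeta<P$;
\item[$(f_2)$] $0<\alpha F(s)\le2sf(s)$ for all $s>0$, where $\alpha>2$;
\item[$(f_3)$] $f$ is strictly increasing.
\end{itemize}
We extend $f$, $F$, $g$ and $G$ by zero to $s<0$. Following \cite{AGSY}, a \emph{ground state} is a minimizer of the energy on the Nehari manifold. It has the least energy among all nontrivial solutions. The even extension of $G$ would give the same least energy, since $u\mapsto|u|$ then preserves both the energy and the Nehari manifold.

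\begin{thm}[Existence of ground states]\label{T1}
Assume $(f_1)$--$(f_3)$. For all $\kappa,\nu>0$, the equation
\begin{equation}\label{A}
-\Delta u+\kappa u=\frac{\nu^2}{P}\big(|x|^{-\mu}*G(u)\big)g(u)\quad\text{in }\R^3
\end{equation}
has a positive ground state.
\end{thm}

Replacing $f$ by $\tau f/\nu$ gives the three-parameter form in \cite[Theorem 1.3]{AGSY}. For the potentials we set
$$
\kappa=\inf V,\qquad\nu=\sup Q,\qquad W=(V-\kappa)+(\nu-Q),\qquad M=\{W=0\},\qquad M_\delta=\{x:\dist(x,M)\le\delta\},
$$
and we assume:
\begin{itemize}
\item[$(H)$] $V$ and $Q$ are bounded and continuous, $\inf V>0$, $\inf Q>0$, $M\ne\emptyset$ and $\liminf_{|x|\to\infty}W(x)>0$.
\end{itemize}
Thus $M$ is compact, and $W$ is bounded away from zero outside each $M_\delta$. If $V\equiv1$, then $(H)$ is condition $(Q)$ of \cite{AGSY} and $M$ is the set of maximum points of $Q$. If $Q\equiv1$, then $(H)$ is their condition $(V)$ and $M$ is the set of minimum points of $V$.

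\begin{thm}[Semiclassical limit]\label{T2}
Assume $(f_1)$--$(f_3)$ and $(H)$. For every small $\vr>0$, equation \eqref{P} has a positive ground state $u_\vr$, which is continuous and tends to zero at infinity. Let $x_\vr$ be any maximum point of $u_\vr$ and put $v_\vr(x)=u_\vr(x_\vr+\vr x)$. Then:
\begin{itemize}
\item[(a)] $\dist(x_\vr,M)\to0$ as $\vr\to0$;
\item[(b)] every sequence $\vr_n\to0$ has a subsequence along which $v_{\vr_n}$ converges, in $H^1(\R^3)$ and uniformly, to a ground state of \eqref{A};
\item[(c)] if $f(s)=O(s)$ as $s\to0$, in particular if $q\ge2$, then $u_\vr(x)\le C\exp(-c|x-x_\vr|/\vr)$ with $c,C>0$ independent of $\vr$.
\end{itemize}
\end{thm}

\begin{thm}[Multiplicity of solutions]\label{T3}
Assume $(f_1)$--$(f_3)$ and $(H)$, and let $\delta>0$. For every small $\vr>0$, equation \eqref{P} has at least $\cat_{M_\delta}(M)$ positive solutions. Any family $(u_\vr)$ chosen among them satisfies {\rm(a)--(c)}. In particular, $V(x_\vr)\to\kappa$ and $Q(x_\vr)\to\nu$.
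\end{thm}

\begin{rem}\label{R}
Theorems \ref{T2} and \ref{T3} correspond to Theorems 1.5--1.7 of \cite{AGSY}, in the numbering of the arXiv version. They differ from the printed statements in the following ways.
\begin{itemize}
\item[(i)] Exponential decay is stated there under $(f_1)$--$(f_3)$ alone. In that generality it is false (Proposition \ref{C1}), which is why (c) has a hypothesis.
\item[(ii)] Ground states are stated there to exist for every $\vr>0$, although the proofs concern small $\vr$. For large $\vr$ they may fail to exist (Proposition \ref{C2}).
\item[(iii)] The convergence in (b) is along subsequences, as in the proof given there. The coefficient $\kappa_{\min}^2$ in Theorem 1.6(b) there is a misprint for $\kappa_{\min}$.
\end{itemize}
\end{rem}

The proof rests on two observations. First, suppose that a sequence on the Nehari manifold splits into its weak limit and a remainder. Multiply both pieces by the same factor, and stop when the first of them reaches the manifold. That piece has at least the ground state energy, so the other must be small if the total energy is nearly minimal (Lemma \ref{split}). This is a quantitative form of Lions' exclusion of dichotomy \cite{Lions}. Second, the nonlocal term is convex, so its derivative is bounded by a difference of its values. Hence a small remainder in a Palais--Smale sequence tends to zero (Lemma \ref{PS}).

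As a result we never split the derivative of the energy or pass to a weak limit in the equation. We also need no truncated potentials, problem at infinity, derivative of $f$, or Moser iteration. Besides basic Sobolev space theory, we quote the sharp Hardy--Littlewood--Sobolev and Sobolev inequalities, Lions' vanishing lemma, and the Lusternik--Schnirelmann theorem. The remaining tools are classical, and we prove them in the form needed. They are the reduction of Szulkin and Weth \cite{SW}, the Brezis--Lieb lemma \cite{BL}, an estimate of Brezis--Nirenberg type \cite{BN}, and a Brezis--Kato estimate \cite{BK}.

\medskip
\noindent\textbf{Basic notations.}
\begin{itemize}
\item $|\cdot|_s$ is the norm of $L^s=L^s(\R^3)$, $B_R(y)$ is an open ball, $B_R=B_R(0)$, and $u^+=\max\{u,0\}$.
\item $E=H^1(\R^3)$, $\|u\|_a^2=\int(|\nabla u|^2+au^2)$, and $\|u\|=\|u\|_\kappa$.
\item $K_u=|x|^{-\mu}*G(u)$. The letters $c,C$ denote positive constants.
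\item $\cat_X(Y)$ is the least number of closed sets, each contractible in $X$, that cover $Y$.
\end{itemize}

\section{The energy and the autonomous level}

\subsection{Variational setting}
Fix $\kappa,\nu>0$ and a large $\Lambda$. A pair $(a,b)$ of measurable functions is \emph{admissible} if $\kappa\le a\le\Lambda$ and $\Lambda^{-1}\le b\le\nu$. Its energy is
$$
I(u)=\frac12\|u\|_a^2-\Psi(u),\qquad\Psi(u)=\frac1{2P}D\big(bG(u),bG(u)\big).
$$
All constants in this section are independent of the admissible pair. The energy of the constant pair $(\kappa,\nu)$ is denoted by $\Phi$. It is the energy of \eqref{A}, and $I\ge\Phi$.

By $(f_1)$--$(f_3)$, the function $G$ is convex and
$$
0\le G(s)\le sg(s)\le C(|s|^q+|s|^P),\qquad\theta G(s)\le2sg(s),\qquad\theta=\min\{\alpha,2P\}>2.
$$
Since $2<qr<Pr=6$, Proposition \ref{HLS} shows that $I\in C^1(E)$, with $\langle\Psi'(u),v\rangle=\frac1PD(bG(u),bg(u)v)$. It also shows that the functionals $I$ are uniformly Lipschitz on bounded sets. A nonzero critical point $u$ is positive: testing with $\min\{u,0\}$ gives $u\ge0$, and then $(-\Delta+\Lambda)u\ge0$ gives $u>0$.

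The kernel $|x|^{-\mu}$ and its Fourier transform are both positive. With $h=bG(u)$ and $k=bG(u+v)$, we therefore have $2D(h,bg(u)v)\le2D(h,k-h)\le D(k,k)-D(h,h)$. That is,
\begin{equation}\label{convex}
\langle\Psi'(u),v\rangle\le\Psi(u+v)-\Psi(u).
\end{equation}
Moreover $\Psi(u)\le C(\|u\|^{2q}+\|u\|^{2P})$ with $q>1$. So there is $\rho>0$ such that
\begin{equation}\label{small}
\langle\Psi'(u),u\rangle\le\Psi(2u)\le\tfrac12\|u\|^2\qquad\text{if }\|u\|\le\rho.
\end{equation}

Let $\cN=\{u\ne0:\langle I'(u),u\rangle=0\}$ be the Nehari manifold. If $u^+\ne0$, the function
$$
\frac1t\frac d{dt}I(tu)=\|u\|_a^2-\frac1PD\Big(b\frac{G(tu)}t,\,bg(tu)u\Big),\qquad t>0,
$$
decreases strictly from $\|u\|_a^2$ to $-\infty$. Its zero $t(u)$ depends continuously on $u$. It is the only $t>0$ with $tu\in\cN$, and the only maximum point of $t\mapsto I(tu)$. If $u^+=0$, we set $t(u)=\infty$. For $0\le t\le t(u)$ we have $\theta\Psi(tu)\le\langle\Psi'(tu),tu\rangle\le\|tu\|_a^2$. Together with \eqref{small}, and with $\gamma=\frac12-\frac1\theta$, this gives
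\begin{equation}\label{ray}
\|u\|\ge\rho\quad\text{on }\cN,\qquad\qquad I(tu)\ge\gamma t^2\|u\|^2\quad\text{for }0\le t\le t(u).
\end{equation}
Let $\cN_0$ be the Nehari manifold of $\Phi$, and let $m=\inf_{\cN_0}\Phi\ge\gamma\rho^2$. For $u\in\cN$ we have
\begin{equation}\label{lower}
I(u)=\max_{t\ge0}I(tu)\ge\max_{t\ge0}\Phi(tu)\ge m.
\end{equation}

Following \cite{SW}, put $J(u)=\sup_{t\ge0}I(tu)\in[m,\infty]$ for $u\ne0$. This function is lower semicontinuous and homogeneous of degree zero. It is finite exactly on the open set $\{u^+\ne0\}$. On that set,
$$
I\big(t(u)(u+v)\big)-I\big(t(u)u\big)\le J(u+v)-J(u)\le I\big(t(u+v)(u+v)\big)-I\big(t(u+v)u\big).
$$
By the mean value theorem, $J$ is of class $C^1$ there, and
\begin{equation}\label{Jprime}
J'(u)=t(u)\,I'\big(t(u)u\big).
\end{equation}
In particular, minimizers of $I$ on $\cN$ are positive critical points of $I$.

\subsection{Exclusion of splitting}
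We begin with the nonlocal Brezis--Lieb lemma, versions of which appear in \cite{MS1,CZ}.

\begin{lem}\label{BL}
If $z_n\to z$ and $v_n\wto0$ in $E$, then $\Psi(z_n+v_n)=\Psi(z_n)+\Psi(v_n)+o(1)$. The same holds for $I$.
\end{lem}

\begin{proof}
By the Lipschitz bound we may take $z_n=z$, and by passing to subsequences we may assume $v_n\to0$ a.e. Put $H(s)=|s|^q+|s|^P$ and $R_n=G(z+v_n)-G(v_n)-G(z)$. For each $\delta>0$, the mean value theorem and Young's inequality give $|R_n|\le\delta H(v_n)+C_\delta H(z)$. By dominated convergence, $(|R_n|-\delta H(v_n))^+\to0$ in $L^r$. Since $H(v_n)$ is bounded in $L^r$ and $\delta$ is arbitrary, $R_n\to0$ in $L^r$.

Also $G(v_n)\wto0$ in $L^r$, because this sequence is bounded and tends to zero a.e. Hence $D(bG(z),bG(v_n))\to0$, and expanding the form $D$ proves the claim for $\Psi$. The quadratic part of $I$ splits by weak convergence.
\end{proof}

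\begin{lem}[Splitting costs energy]\label{split}
There is a constant $C_0$ with the following property. If $u_n\in\cN$, $I(u_n)\to\ell\le m+1$, and $u_n\wto u$ with $u^+\ne0$, then
$$
\min\Big\{\|u\|^2,\ \limsup_{n\to\infty}\|u_n-u\|^2\Big\}\le C_0(\ell-m).
$$
\end{lem}

\begin{proof}
Put $v_n=u_n-u$ and $t_n=\min\{t(u),t(v_n)\}$. By \eqref{ray}, $\|u\|$ and $\|v_n\|$ are at most $L=2\sqrt{(m+2)/\gamma}$ for large $n$, and hence $\rho/L\le t_n\le t(u)<\infty$. Pass to a subsequence along which $t_n$ converges and $\|v_n\|$ tends to its upper limit.

One of $t_nu$ and $t_nv_n$ lies on $\cN$, so its energy is at least $m$ by \eqref{lower}. The second inequality in \eqref{ray} applies to the other. By Lemma \ref{BL},
$$
I(u_n)\ge I(t_nu_n)=I(t_nu)+I(t_nv_n)+o(1)\ge m+\frac{\gamma\rho^2}{L^2}\min\{\|u\|^2,\|v_n\|^2\}+o(1).\qedhere
$$
\end{proof}

\subsection{The critical level}
Let $U$ be the positive multiple of $(1+|x|^2)^{-1/2}$ with $|\nabla U|_2=1$. It is extremal for the Sobolev inequality $|u|_6\le C|\nabla u|_2$ \cite[Theorem 8.3]{LL}, and $U^P$ is extremal in Proposition \ref{HLS}. Thus, as observed in \cite{GY},
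\begin{equation}\label{sharp}
D(|u|^P,|u|^P)\le A|\nabla u|_2^{2P},\qquad\text{where }A=D(U^P,U^P).
\end{equation}
Put $\varphi(t)=\frac12t^2-\frac{\nu^2A}{2P}t^{2P}$ and $c_*=\max_{t\ge0}\varphi(t)$.

\begin{lem}\label{level}
We have $m<c_*$.
\end{lem}

\begin{proof}
For large $R$, let $U_R=(U-1/R)^+$ and $u_R(x)=R^{1/2}U_R(Rx)$. Since $U\le C/|x|$, we have $|U_R|_2^2\le CR$. Also $|\nabla U_R|_2\le1$, so $\|u_R\|^2\le1+C/R$.

Next, $0\le U^P-U_R^P\le PU^{P-1}/R$, and $U^{P-1}\in L^r$ because $(P-1)r>3$. By scaling, and because $U_R$ increases with $R$,
\begin{align*}
D(u_R^P,u_R^P)&=D(U_R^P,U_R^P)\ge A-2D(U^P,U^P-U_R^P)\ge A-C/R,\\
D(u_R^P,u_R^\zeta)&=R^{-(P-\zeta)/2}D(U_R^P,U_R^\zeta)\ge cR^{-(P-\zeta)/2}.
\end{align*}
As $G(s)\ge s^P+c_1s^\zeta$ for $s\ge0$, it follows that
$$
\Phi(tu_R)\le\Big[\varphi(t)+\frac CR(t^2+t^{2P})\Big]-c\,t^{P+\zeta}R^{-(P-\zeta)/2}.
$$
There are $0<t_1<t_2$ such that, for all large $R$, the bracket is at most $c_*/2$ outside $[t_1,t_2]$. On $[t_1,t_2]$ the right-hand side is at most $c_*+C/R-cR^{-(P-\zeta)/2}$. This is less than $c_*$ for large $R$, because $(P-\zeta)/2<1$.
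\end{proof}

Only $\zeta>P-2$ was used here, which agrees with the range in \cite{CZ,LM}.

\section{Proof of Theorem \ref{T1}}

Theorem \ref{T1} follows from the next proposition. We use Lions' lemma \cite[Lemma 1.21]{W}: if $(u_n)$ is bounded in $E$ and $\sup_y\int_{B_1(y)}u_n^2\to0$, then $u_n\to0$ in $L^s$ for $2<s<6$.

\begin{prop}[Compactness of minimizing sequences]\label{compact}
Let $u_n\in\cN_0$ and $\Phi(u_n)\to m$. Then, along a subsequence and for suitable $y_n\in\R^3$, the translates $u_n(\cdot+y_n)$ converge in $E$ to a positive ground state of \eqref{A}.
\end{prop}

\begin{proof}
By \eqref{ray}, $\rho\le\|u_n\|\le C$. Suppose that $\sup_y\int_{B_1(y)}(u_n^+)^2\to0$, and let $z_n=u_n/\|u_n\|$. Since $2<qr\le pr<6$, Lions' lemma gives $F(tz_n)\to0$ in $L^r$ for each $t>0$. By \eqref{sharp},
$$
m+o(1)=\Phi(u_n)\ge\Phi(tz_n)\ge\varphi(t)-o(1).
$$
Hence $m\ge c_*$, which contradicts Lemma \ref{level}.

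By Rellich's theorem, a subsequence of translates therefore converges weakly to some $w$ with $w^+\ne0$. Lemma \ref{split} with $\ell=m$ shows that the convergence is strong. Thus $w$ minimizes $\Phi$ on $\cN_0$.
\end{proof}

The next lemma supplies all the regularity we need. It is a Brezis--Kato estimate \cite{BK}, proved by the contraction argument known as regularity lifting \cite{ChL}.

\begin{lem}[Uniform estimates]\label{reg}
For each $n$, let $v_n$ be a positive critical point of the energy of an admissible pair $(a_n,b_n)$. Suppose that $v_n\to w$ in $E$. Then $(v_n)$ is bounded in $H^2(\R^3)\subset C_0(\R^3)$, and $v_n\to w$ and $K_{v_n}\to K_w$ in $C_0(\R^3)$. If $f(s)=O(s)$ as $s\to0$, then $v_n(x)\le Ce^{-\sqrt{\kappa/2}\,|x|}$ with $C$ independent of $n$.
\end{lem}

\begin{proof}
By Proposition \ref{HLS}, $K_n=K_{v_n}$ is bounded in $L^{6/\mu}$. For any $k\ge1$, the equation and $(f_1)$ give
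\begin{equation}\label{ineq}
0\le-\Delta v_n+a_nv_n\le CK_ng(v_n)\le\phi_nv_n+\psi_n,
\end{equation}
where
$$
\phi_n=CK_nv_n^{P-2}1_{\{v_n>k\}},\qquad\psi_n=C_kK_nv_n^{P/3-1},
$$
and $C$ does not depend on $k$. By H\"older's inequality, $(\psi_n)$ is bounded in $L^2$ and $|\phi_n|_{3/2}\le C|v_n1_{\{v_n>k\}}|_6^{P-2}$. The last quantity tends to zero as $k\to\infty$, uniformly in $n$, because $(v_n)$ converges in $L^6$.

Let $Y=e^{-\sqrt\kappa|x|}/(4\pi|x|)$ be the kernel of $(-\Delta+\kappa)^{-1}$, and let $T_nh=Y*(\phi_nh)$. Proposition \ref{HLS} with $\lambda=1$ gives $|T_nh|_s\le C_s|\phi_n|_{3/2}|h|_s$ for $3<s<\infty$. Put $\sigma=6(P-1)/(P-3)$, and fix $k$ so that every $T_n$ has norm at most $1/2$ on both $L^6$ and $L^\sigma$.

By \eqref{ineq}, $v_n\le T_nv_n+Y*\psi_n$. The operator $T_n$ preserves order, and $T_n^jv_n\to0$ in $L^6$ as $j\to\infty$. Iterating, we get
$$
0<v_n\le\sum_{j\ge0}T_n^j(Y*\psi_n).
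$$
Now $Y*\psi_n$ is bounded in $H^2\subset L^\sigma$, so $(v_n)$ is bounded in $L^\sigma$. By the choice of $\sigma$, $K_nv_n^{P-1}$ is bounded in $L^2$. Then \eqref{ineq} bounds $\Delta v_n$ in $L^2$, and hence $v_n$ in $H^2$.

Agmon's inequality $|h|_\infty^2\le C\|h\|_{H^1}\|h\|_{H^2}$ now gives $v_n\to w$ in $C_0$. Thus $G(v_n)\to G(w)$ in $C_0\cap L^r$. Since $|x|^{-\mu}\in L^1+L^{6/\mu}$ and $6/\mu$ is conjugate to $r$, it follows that $K_n\to K_w$ in $C_0$.

If $f(s)=O(s)$ as $s\to0$, then $g(v_n)\le Cv_n$. As $K_n$ tends to zero at infinity uniformly in $n$, \eqref{ineq} yields $(-\Delta+\kappa/2)v_n\le C1_{B_R}$, with $C$ and $R$ independent of $n$. Convolution with the kernel of $(-\Delta+\kappa/2)^{-1}$ gives the exponential bound.
\end{proof}

The lemma also applies to a single solution, regarded as a constant sequence.

\section{The equation with potentials}

Assume $(H)$. Let $I_{\vr,\xi}$ be the energy of the pair $(V(\xi+\vr\,\cdot),Q(\xi+\vr\,\cdot))$, which is admissible for a fixed large $\Lambda$. Write $I_\vr=I_{\vr,0}$, and let $\cN_\vr$, $J_\vr$ be the associated objects. A function $u$ solves \eqref{P} if and only if $u(\vr\,\cdot)$ is a critical point of $I_\vr$. Also $I_\vr(u)=I_{\vr,\vr y}(u(\cdot+y))$. Dominated convergence and the uniform Lipschitz bound give
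\begin{equation}\label{conv}
I_{\vr_n,\xi_n}(z_n)\to\Phi(z)\qquad\text{if }\vr_n\to0,\quad\xi_n\to\xi\in M,\quad z_n\to z\text{ in }E.
\end{equation}

Fix a ground state $w_0$ of \eqref{A}. Comparison with the pair $(\Lambda,\Lambda^{-1})$ gives a $T$, independent of $\vr$ and $\xi$, such that $I_{\vr,\xi}(tw_0)<0$ for $t\ge T$. By \eqref{conv} and the compactness of $M\times[0,T]$,
\begin{equation}\label{upper}
d_\vr:=\sup_{\xi\in M}J_\vr\big(w_0(\cdot-\xi/\vr)\big)\to m\qquad\text{as }\vr\to0.
\end{equation}

\subsection{Compactness at low energy}

\begin{prop}[Localization]\label{loc}
Let $\vr_n\to0$, $u_n\in\cN_{\vr_n}$ and $I_{\vr_n}(u_n)\to m$. Then, along a subsequence and for suitable $y_n\in\R^3$, the translates $u_n(\cdot+y_n)$ converge in $E$ to a ground state $w$ of \eqref{A}, and $\vr_ny_n\to\xi\in M$.
\end{prop}

\begin{proof}
Choose $s_n>0$ with $s_nu_n\in\cN_0$. Then
$$
m\le\Phi(s_nu_n)\le I_{\vr_n}(s_nu_n)\le I_{\vr_n}(u_n)\to m.
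$$
By Proposition \ref{compact}, we may assume that $z_n=s_nu_n(\cdot+y_n)$ converges to a ground state $w>0$. Put $\xi_n=\vr_ny_n$. The chain above gives $I_{\vr_n,\xi_n}(z_n)-\Phi(z_n)\to0$, and the Lipschitz bound lets us replace $z_n$ by $w$. Since $\nu^2-b(x)b(y)\ge\nu(\nu-b(x))$ for admissible $b$, we obtain
$$
\int_{B_1}W(\xi_n+\vr_nx)\min\Big\{\frac{w^2}2,\frac\nu{2P}G(w)K_w\Big\}\,dx\le I_{\vr_n,\xi_n}(w)-\Phi(w)\to0.
$$
The minimum is a fixed positive function, and $W$ is bounded away from zero outside each $M_\delta$. Hence $\dist(\xi_n,M)\to0$, and we may assume $\xi_n\to\xi\in M$.

By \eqref{ray}, we may also assume that $s_n=\|z_n\|/\|u_n\|\to s\in(0,\infty)$. Then $u_n(\cdot+y_n)\to w/s$, and \eqref{conv} gives $\Phi(w/s)=m$. As $\Phi(tw)<m$ for $t\ne1$, we conclude that $s=1$.
\end{proof}

Fix $R$ with $M\subset B_R$. Let $\chi(x)=x\min\{1,R/|x|\}$, and define the barycenter
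$$
\beta_\vr(u)=|u|_2^{-2}\int_{\R^3}\chi(\vr x)u^2\,dx.
$$
Along the subsequence in Proposition \ref{loc}, dominated convergence gives
\begin{equation}\label{bary}
\beta_{\vr_n}(u_n)\to\xi\in M,\qquad\int_{B_{R/\vr_n}}(u_n^+)^2\,dx\to|w|_2^2>0.
\end{equation}

\begin{lem}[Palais--Smale condition]\label{PS}
There is $\eta\in(0,1)$ such that, for $0<\vr<\eta$, every sequence $(u_n)\subset\cN_\vr$ with $I_\vr(u_n)\le m+\eta$ and $I_\vr'(u_n)\to0$ has a convergent subsequence.
\end{lem}

\begin{proof}
Arguing by contradiction with \eqref{bary}, we find $\eta_0\in(0,1)$ such that
$$
\kappa\int_{B_{R/\vr}}(u^+)^2\,dx\ge\eta_0\qquad\text{whenever }\vr<\eta_0,\quad u\in\cN_\vr,\quad I_\vr(u)\le m+\eta_0.
$$
Choose $0<\eta\le\eta_0$ with $C_0\eta<\min\{\eta_0,\rho^2\}$, and let $\vr$ and $(u_n)$ be as in the statement. Along a subsequence, $I_\vr(u_n)$ converges and $u_n\wto u$. By Rellich's theorem, $u^+\ne0$ and $\|u\|^2\ge\eta_0>C_0\eta$. Lemma \ref{split} then shows that $v_n=u_n-u$ satisfies $\|v_n\|\le\rho$ for large $n$.

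We now use, in order, $\langle I_\vr'(u_n),v_n\rangle\to0$, \eqref{convex}, Lemma \ref{BL} and \eqref{small}:
\begin{align*}
\|v_n\|^2&\le\langle\Psi'(u_n),v_n\rangle+o(1)\le\Psi(u+2v_n)-\Psi(u+v_n)+o(1)\\
&=\Psi(2v_n)-\Psi(v_n)+o(1)\le\tfrac12\|v_n\|^2+o(1).
\end{align*}
Hence $v_n\to0$.
\end{proof}

\subsection{Existence and multiplicity}
Let $S$ be the unit sphere of $E$. We use the following form of the Lusternik--Schnirelmann theorem \cite[Theorem 5.20]{W}. \emph{Let $\phi$ be of class $C^1$ near $S$ and bounded below on $S$, and let $\Sigma=\{z\in S:\phi(z)\le d\}$ be nonempty. If $\phi|_S$ satisfies the Palais--Smale condition at all levels up to and including $d$, then $\phi|_S$ attains its infimum and has at least $\cat_\Sigma(\Sigma)$ critical points in $\Sigma$.}

By \eqref{upper}, we may take $\vr<\eta$ so small that $d_\vr<m+\eta$. Let $\Theta$ be smooth and nondecreasing, with $\Theta(t)=t$ for $t\le m+1$ and $\Theta$ constant on $[m+2,\infty]$. Since $J_\vr$ is lower semicontinuous, and of class $C^1$ where it is finite, $\phi=\Theta\circ J_\vr$ is of class $C^1$ on $E\setminus\{0\}$. We take $d=d_\vr$, so that $\Sigma=\Sigma_\vr=\{z\in S:J_\vr(z)\le d_\vr\}$.

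Let $(z_n)$ be a Palais--Smale sequence for $\phi|_S$ at a level at most $d_\vr$. By homogeneity, $J_\vr'(z_n)\to0$. Since $t(z_n)\ge\rho$, \eqref{Jprime} shows that Lemma \ref{PS} applies to $u_n=t(z_n)z_n$ for large $n$. So a subsequence of $z_n=u_n/\|u_n\|$ converges, and the theorem applies. The injective map $z\mapsto t(z)z$ then yields a ground state of $I_\vr$, and at least $\cat_{\Sigma_\vr}(\Sigma_\vr)$ positive critical points of $I_\vr$ with energy at most $d_\vr$.

We estimate the category as in \cite{BC,CL}. Fix $\delta>0$ and define
$$
\Pi_\vr:M\to\Sigma_\vr,\qquad\Pi_\vr(\xi)=w_0(\cdot-\xi/\vr)/\|w_0\|.
$$
The map $\beta_\vr$ is continuous and homogeneous of degree zero. By \eqref{upper} and \eqref{bary}, it sends $\Sigma_\vr$ into $M_\delta$ for small $\vr$. Also,
$$
\beta_\vr(\Pi_\vr(\xi))=|w_0|_2^{-2}\int_{\R^3}\chi(\xi+\vr x)w_0^2\,dx\to\xi\qquad\text{uniformly for }\xi\in M.
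$$
For small $\vr$, the linear homotopy from the inclusion $M\subset M_\delta$ to $\beta_\vr\circ\Pi_\vr$ therefore stays in $M_\delta$. Hence the preimage under $\Pi_\vr$ of a closed set contractible in $\Sigma_\vr$ is closed and contractible in $M_\delta$. Thus $\cat_{\Sigma_\vr}(\Sigma_\vr)\ge\cat_{M_\delta}(M)$. This proves the existence statements in Theorems \ref{T2} and \ref{T3}.

\subsection{Concentration}
Let $\vr_n\to0$, and let $u_n$ be a positive critical point of $I_{\vr_n}$ with energy at most $d_{\vr_n}$. This covers all ground states and all the solutions just found. By Proposition \ref{loc} and Lemma \ref{reg}, along a subsequence we have $\vr_ny_n\to\xi\in M$, and $u_n(\cdot+y_n)$ converges in $E$ and in $C_0$ to a ground state $w$ of \eqref{A}.

Let $\bar y_n$ be any maximum point of $u_n$. Since $w\in C_0$ is positive, $\bar y_n-y_n$ is bounded, and we may assume that it converges to some $\bar y$. Then
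$$
\vr_n\bar y_n\to\xi,\qquad u_n(\cdot+\bar y_n)\to w(\cdot+\bar y)\quad\text{in $E$ and uniformly}.
$$
If $f(s)=O(s)$ as $s\to0$, Lemma \ref{reg} also bounds $\sup_xe^{\sqrt{\kappa/2}\,|x|}u_n(x+\bar y_n)$ along this subsequence.

In the original variables, $x_{\vr_n}=\vr_n\bar y_n$ and $v_{\vr_n}=u_n(\cdot+\bar y_n)$. The sequence $\vr_n\to0$ was arbitrary, so (a), (b) and (c) follow. Theorems \ref{T2} and \ref{T3} are proved.\qed

\section{Appendix: two counterexamples}

This section justifies Remark \ref{R} and is not used in the proofs above. The first example reflects the algebraic decay found in \cite{MS1} for pure powers below $2$.

\begin{prop}\label{C1}
Let $f(s)=s^{q-1}+s^{\zeta-1}$, with $P/3<q<2$ and $P-1<\zeta<P$. Then $(f_1)$--$(f_3)$ hold, but no positive solution of \eqref{P} decays exponentially.
\end{prop}

\begin{proof}
The hypotheses hold with $p=\zeta$ and $\alpha=2q$. Let $u$ be a positive critical point of $I_\vr$. Since $K_u\ge c(1+|x|)^{-\mu}$, we have
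$$
-\Delta u\ge\big(c(1+|x|)^{-\mu}u^{q-2}-\Lambda\big)u.
$$
If $u$ decayed exponentially, the right-hand side would be positive for large $|x|$. Then $u$ would be positive and superharmonic outside a ball, so $u\ge c/|x|$ there by the maximum principle. This is a contradiction.
\end{proof}

\begin{prop}\label{C2}
Let $f(s)=s^{\zeta-1}$ with $P-1<\zeta<P$. Let $h(x)=2|x|-1$ for $|x|\le1$ and $h(x)=1/|x|$ for $|x|\ge1$. For $0<\lambda<1/2$, let $(V,Q)$ be either $(1+\lambda h,1)$ or $(1,1-\lambda h)$. Then $(f_1)$--$(f_3)$ and $(H)$ hold, but \eqref{P} has no ground state if $\lambda$ is small and $\vr$ is large.
\end{prop}

\begin{proof}
The hypotheses are immediate. Suppose that $\lambda_n\to0$ and $\vr_n\to\infty$, and that the corresponding energies $I_n$ have ground states $u_n$. All the pairs involved are admissible with the bounds $1/2$ and $2$. Let $\Phi_1$ and $m_1$ be the energy and the ground state level of the pair $(1,1)$. Translating a ground state of $\Phi_1$ to infinity, as in \eqref{upper}, gives $I_n(u_n)\le m_1$. So $(u_n)$ is bounded.

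Let $z_n=s_nu_n$ lie on the Nehari manifold of $\Phi_1$. The corresponding terms in the Nehari identities of $I_n$ and $\Phi_1$ differ by factors $1+O(\lambda_n)$. The nonlocal term is a sum of positive homogeneous terms of degrees between $2\zeta>2$ and $2P$. Hence $s_n\to1$, and $\Phi_1(z_n)=I_n(z_n)+o(1)\le m_1+o(1)$.

By Proposition \ref{compact} for $\Phi_1$ and Lemma \ref{reg}, we may assume that $u_n(\cdot+y_n)$ converges uniformly to a positive continuous function, and that $u_n\le Ce^{-c|x-y_n|}$. Now
$$
I_n(z_n)-\Phi_1(z_n)=\lambda_n\int_{\R^3}h(\vr_nx)\,\omega_n(x)\,dx.
$$
Here $\omega_n=z_n^2/2$ in the first case. In the second case,
$$
\omega_n=\frac1{2P}G(z_n)\Big(|x|^{-\mu}*\big[(2-\lambda_nh(\vr_n\cdot))G(z_n)\big]\Big).
$$
In both cases $0\le\omega_n\le Ce^{-c|x-y_n|}$, and $\omega_n\ge c$ on $B_1(y_n)$ for large $n$. Splitting the integral at $|x|=1/\vr_n$, we find
$$
\int_{\R^3}h(\vr_nx)\,\omega_n\,dx\ge\frac c{\vr_n(1+|y_n|)}-\frac{Ce^{-c|y_n|}}{\vr_n^3}>0\qquad\text{for large }n.
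$$
Thus $m_1\le\Phi_1(z_n)<I_n(z_n)\le I_n(u_n)\le m_1$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGSY} C.O. Alves, F. Gao, M. Squassina, M. Yang, \emph{Singularly perturbed critical Choquard equations}, J. Differential Equations 263 (2017), 3943--3988; arXiv:1611.01712.

\bibitem{BC} V. Benci, G. Cerami, \emph{The effect of the domain topology on the number of positive solutions of nonlinear elliptic problems}, Arch. Rational Mech. Anal. 114 (1991), 79--93.

\bibitem{BK} H. Brezis, T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.

\bibitem{BL} H. Brezis, E.H. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. 88 (1983), 486--490.

\bibitem{BN} H. Brezis, L. Nirenberg, \emph{Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents}, Comm. Pure Appl. Math. 36 (1983), 437--477.

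\bibitem{CZ} D. Cassani, J. Zhang, \emph{Ground states and semiclassical states of nonlinear Choquard equations involving Hardy--Littlewood--Sobolev critical growth}, arXiv:1611.02919.

\bibitem{ChL} W. Chen, C. Li, \emph{Methods on Nonlinear Elliptic Equations}, AIMS, Springfield, 2010.

\bibitem{CL} S. Cingolani, M. Lazzo, \emph{Multiple semiclassical standing waves for a class of nonlinear Schr\"odinger equations}, Topol. Methods Nonlinear Anal. 10 (1997), 1--13.

\bibitem{CT} S. Cingolani, K. Tanaka, \emph{Semi-classical states for the nonlinear Choquard equations: existence, multiplicity and concentration at a potential well}, arXiv:1708.02356.

\bibitem{FW} A. Floer, A. Weinstein, \emph{Nonspreading wave packets for the cubic Schr\"odinger equation with a bounded potential}, J. Funct. Anal. 69 (1986), 397--408.

\bibitem{GY} F. Gao, M. Yang, \emph{On the Brezis--Nirenberg type critical problem for nonlinear Choquard equation}, arXiv:1604.00826.

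\bibitem{LM} X. Li, S. Ma, \emph{Groundstates for Choquard equations with the upper critical exponent}, arXiv:1812.05761.

\bibitem{Lieb} E.H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Stud. Appl. Math. 57 (1977), 93--105.

\bibitem{LL} E.H. Lieb, M. Loss, \emph{Analysis}, 2nd ed., Amer. Math. Soc., Providence, 2001.

\bibitem{Lions} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case}, I and II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 109--145 and 223--283.

\bibitem{MS1} V. Moroz, J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.

\bibitem{MS2} V. Moroz, J. Van Schaftingen, \emph{Existence of groundstates for a class of nonlinear Choquard equations}, Trans. Amer. Math. Soc. 367 (2015), 6557--6579.

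\bibitem{MS3} V. Moroz, J. Van Schaftingen, \emph{Semi-classical states for the Choquard equation}, Calc. Var. Partial Differential Equations 52 (2015), 199--235.

\bibitem{guide} V. Moroz, J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. 19 (2017), 773--813.

\bibitem{R} P.H. Rabinowitz, \emph{On a class of nonlinear Schr\"odinger equations}, Z. Angew. Math. Phys. 43 (1992), 270--291.

\bibitem{SW} A. Szulkin, T. Weth, \emph{The method of Nehari manifold}, in Handbook of Nonconvex Analysis and Applications, International Press, Somerville, 2010, 597--632.

\bibitem{WW} J. Wei, M. Winter, \emph{Strongly interacting bumps for the Schr\"odinger--Newton equations}, J. Math. Phys. 50 (2009), 012905.

\bibitem{W} M. Willem, \emph{Minimax Theorems}, Birkh\"auser, Boston, 1996.

\end{thebibliography}

\end{document}
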